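# Three observers fix the light cone of the spacetime model with superluminal phenomena

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spacetime models proposed by Matolcsi and Rodrigues for superluminal phenomena leave the shape of the light cone free, and the Lorentz aether model is singled out by postulate. How much must be measured before the Lorentzian cone becomes compulsory? We prove that a null Michelson–Morley result for three inertial observers is enough, if their velocities are collinear or lie within rapidity $10^{-3}$ of one of them. The cone is assumed to be convex, but neither smoothness nor an isotropic frame is assumed. Two observers are never enough, and for widely separated velocities any finite number can fail.

## 1. Introduction

Matolcsi and Rodrigues [1] showed that signals of arbitrary speed fit without paradox into a spacetime with absolute simultaneity. Their construction yields a large family of models, in which the set $P$ of particle velocities and the behaviour of clocks and rods are almost arbitrary. They recover relativity by postulating that $P$ is a ball and that the Lorentz formulae hold. The test theories [2,3] obtain these formulae from experiments, but they start from a frame with isotropic one-way speed of light, so they too postulate the ball. Other arguments assume a reflection symmetric cone [4] or use light paths around closed polygons [5].

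Here we ask what follows from to-and-fro trips of light alone. A null Michelson–Morley result for an observer implies that the Hilbert metric of $P$ is Riemannian at one point. It is classical that this happens at every point only for ellipsoids (see [6]). For finitely many points, the best results known to us require smoothness. Falconer [7], treating a question of Klee [8], proved that a $C^2$ convex curve with two equireciprocal points (Riemannian points of a special kind) is an ellipse, and he found exceptions of lower regularity. Kurusa [9] proved that two Riemannian points and a twice differentiable boundary force an ellipsoid. We remove the differentiability assumption and find the exact number of observers needed.

- Three observers with collinear or nearby velocities force $P$ to be an ellipsoid (Theorem 1, §5.6).
- Two observers never do, and neither do arbitrarily many suitably separated ones (Theorem 2, §6.4).
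- The aether and the Lorentz contraction of [1] then become consequences (Theorem 3, §7.2).

We iterate chord maps, as in [7,9]. The sequence in §5.3 is Jørgensen's [10], and the rescaling in §5.4 follows an idea used by Nakai, Ghys and Rebelo [11–13]. The last step of §5.5 is a Melnikov-type splitting argument; complex singularities play a similar role in the equichordal problem [14]. Section 6 is a nonlinear Schottky construction. All the estimates needed are proved below.

## 2. Preliminaries

We fix units, so that time periods and distances are real numbers. A model in the sense of [1] has the following ingredients.

1. Spacetime is an affine space over a four dimensional vector space $\mathbf M$. Absolute time is given by a nonzero linear form $\tau$, whose kernel $\mathbf E$ carries a Euclidean norm $\|\cdot\|$. The absolute velocities form the hyperplane $\tau=1$.

2. The inertial observers form a nonempty connected open subset $P$ of this hyperplane. The velocities in $\partial P$ are luminal, and those outside $\overline P$ are superluminal. All signals advance in absolute time, so none can return to its own past.

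3. There are continuous functions $\kappa_u>0$ and $A_u\in\mathrm{GL}(\mathbf E)$ on $P$, not extensible to $\partial P$. A clock with velocity $u$ advances by $1/\kappa_u$ in unit absolute time. A rod with velocity $u$ whose simultaneous ends differ by $x\in\mathbf E$ has length $\|A_ux\|$.

We add one assumption.

4. The set $P$ is bounded and convex.

Boundedness excludes the nonrelativistic model. Convexity says that a particle alternating between two admissible velocities has an admissible mean velocity.

Let $C$ be the open cone of positive multiples of elements of $P$. A nonzero element of $\partial C$ is a **light vector**, and its positive multiples form a **light ray**. The cone is Lorentzian exactly when $P$ is an ellipsoid. We represent an observer by any positive multiple of its velocity. The letter $K$ denotes constants which may change from line to line.

## 3. Round trips of light

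### 3.1 Round trip times

For $u\in C$ and $x\in\mathbf M$ put
$$
f_u(x)=\inf\{t\in\mathbb R\mid x+tu\in C\},\qquad s_u(x)=\tfrac12\bigl(f_u(x)+f_u(-x)\bigr).\tag1
$$
The function $f_u$ is convex and positively homogeneous. It vanishes exactly on $\partial C$, and $f_u(x+tu)=f_u(x)-t$. Since $\overline C$ contains no line, $s_u$ is a seminorm with kernel $\mathbb Ru$.

Light leaving the origin meets the world line $x+\mathbb Ru$ at $x+f_u(x)u$. After reflection it returns at $2s_u(x)u$.

### 3.2 Michelson observers

The observer $u\in P$ obtains a null Michelson–Morley result if its two-way speed of light $c_u$ is independent of direction, that is,
$$
s_u(x)=\frac{\kappa_u}{c_u}\,\|A_ux\|\qquad(x\in\mathbf E).\tag2
$$
Then $s_u^2$ is a quadratic form on $\mathbf M$. We call any observer for which $s_u^2$ is quadratic a **Michelson observer**. The restriction of $s_u$ to $\mathbf E$ is the norm of the Hilbert metric of $P$ at $u$, so these observers are the Riemannian points of that metric.

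### 3.3 The echo map

The **echo map** of a Michelson observer is
$$
T_ux=2s_u(x)u-x.\tag3
$$
It is a positively homogeneous involution of $\mathbf M$, analytic off $\mathbb Ru$ and independent of the scale of $u$. It is not linear. Since $f_u(T_ux)=-f_u(x)$, it preserves $\partial C$.

Both $f_u$ and $2s_u-f_u$ are convex, and $s_u$ is smooth off $\mathbb Ru$. Hence $f_u$ has a locally Lipschitz gradient there, and $\partial C\setminus\{0\}$ is a $C^{1,1}$ hypersurface.

Let $u_1,u_2$ be distinct Michelson observers; we write $f_i,s_i,T_i$ for their functions. *Every light ray fixed by $T_2T_1$ lies in the plane spanned by $u_1,u_2$.* Indeed, $T_1x=\mu T_2x$ gives $(1-\mu)x=2s_1(x)u_1-2\mu s_2(x)u_2\neq0$.

### 3.4 Rapidity

The plane of two observers contains two light rays, spanned by $p$ and $q$. If $u=\alpha p+\beta q$ and $u'=\alpha'p+\beta'q$, their **rapidity** is
$$
\rho(u,u')=\tfrac12\left|\log\frac{\alpha'\beta}{\alpha\beta'}\right|.
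$$
This is their Hilbert distance. It can be measured with one clock, because $e^{2\rho}$ is the two-way Doppler factor. For a Lorentzian cone the relativistic relative speed is $c\tanh\rho$.

## 4. Some formulae for two observers

In this section $u_1,u_2$ are distinct Michelson observers with rapidity $\rho$.

### 4.1 Adapted coordinates

The tangent hyperplanes of $\partial C$ at $p$ and $q$ meet in a subspace $N$ complementary to the plane of the observers. Write
$$
x=\tfrac a2\,p+\tfrac b2\,q+n\quad(n\in N),\qquad t=\tfrac12(a+b),\qquad y=\tfrac12(a-b).
$$
Then $a,b\ge0$ on $\overline C$. They do not vanish together at a light vector, since the supporting hyperplane there is unique. Thus on $\partial C$ the coordinate $t$ is comparable with any norm of $x$.

For a Michelson observer $u_i$ in the plane we normalize and define
$$
u_i=\tfrac12(e^{r_i}p+e^{-r_i}q),\qquad t_i=\tfrac12(ae^{-r_i}+be^{r_i}),\qquad y_i=\tfrac12(ae^{-r_i}-be^{r_i}).\tag4
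$$
We choose $p,q$ so that $r_1=0$ and $r_2=\rho$.

For $n=0$ we have $s_i=|y_i|$. The derivative of $f_i$ along $N$ vanishes at $p$ and $q$. It also vanishes at $-p$, which is a positive multiple of $q$ modulo $u_i$. Hence $s_i^2$ has no mixed term:
$$
s_i^2=y_i^2+B_i(n),\tag5
$$
with $B_i$ positive definite. Moreover, for any norm on $N$,
$$
0\le ab\le K|n|^2\qquad\text{on }\partial C.\tag6
$$
Near the rays $p,q$ this follows from $C^{1,1}$ regularity, and elsewhere from compactness.

### 4.2 The Lorentz form of a pair

Let $x$ be a light vector, and let a prime denote a value at $T_ix$. Put
$$
d_i=s_i-t_i=\frac{B_i(n)-ab}{s_i+t_i}=O(|n|^2/t).
$$
From $t_i'=2s_i-t_i$, $y_i'=-y_i$ and $ab=t_i^2-y_i^2$ we get
$$
a'=e^{2r_i}b+2e^{r_i}d_i,\qquad b'=e^{-2r_i}a+2e^{-r_i}d_i,\qquad n'=-n,\tag7
$$
$$
a'b'+ab=2B_i(n)+2d_i^2.\tag8
$$
Put $G=T_2T_1$ and $\lambda=e^{-2\rho}$. Since $t'$ is comparable with $t$,
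$$
n(Gx)=n,\qquad a(Gx)=\lambda^{-1}a+O(|n|^2/t).\tag9
$$

For any $n\ne0$ there are light vectors with arbitrarily large $a$. For these, $a(G^kx)$ grows geometrically by (9). By (8), each application of $G$ then adds $2B_2(n)-2B_1(n)$ to $ab$, up to a summable error. As $ab$ is bounded by (6), we must have $B_1=B_2$.

We therefore take $|n|^2=B_1(n)$ and introduce the Lorentz form
$$
g=t^2-y^2-|n|^2=ab-|n|^2,\qquad\text{so that}\qquad s_i^2=t_i^2-g.\tag{10}
$$
The same argument gives (10) for any further Michelson observer in the plane. We have $|g|\le K|n|^2$ on $\partial C$, and our aim is to show that $g$ vanishes there.

From $g=(t_i-s_i)(t_i+s_i)$ and $g'=(s_i-t_i)(s_i+t_i')$ we obtain
$$
g'=-\frac{s_i+t_i'}{s_i+t_i}\,g,\qquad \frac1{g'}+\frac1g=-\Delta_i,\qquad \Delta_i:=\frac2{(s_i+t_i)(s_i+t_i')}.\tag{11}
$$
The middle identity is meant for $g\neq0$. The positive fraction in the first identity is $1+O(|n|^2/t^2)$, and it equals $1$ where $g=0$. Also $\Delta_i=1/(2t_i^2)+O(|n|^2/t^4)$.

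### 4.3 Repeated echoes

The light rays whose $N$-component is a positive multiple of a given $n\neq0$ form an open arc from $q$ to $p$. The map $G$ is a homeomorphism of this arc. It has no fixed point there by §3.3, and near $p$ it moves rays towards $p$. So every forward orbit on the arc tends to $p$. Backward orbits are described by $G^{-k}=T_1G^kT_1$.

By (9) and (11), the following limits exist locally uniformly on the light vectors with $n\ne0$:
$$
y_+(x)=\lim_{k\to\infty}\lambda^ky(G^kx)>0,\qquad g_\pm(x)=\lim_{k\to\pm\infty}g(G^kx).
$$
Put $y_-(x)=y_+(T_1x)$. From (11) we have $g_-(x)=-g_+(T_1x)$ and
$$
g_\pm=\pi_\pm\, g,\tag{12}
$$
where the convergent products $\pi_\pm$ are positive and continuous, and equal $1$ where $g=0$. In particular, *if $g_+$ vanishes identically, then $C$ is the future cone of $g$.*

Where $g\ne0$, (11) also gives
$$
\frac1{g_+}-\frac1{g_-}=\Sigma(x):=\sum_{k\in\mathbb Z}\bigl(\Delta_1(G^kx)-\Delta_2(T_1G^kx)\bigr).\tag{13}
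$$
The series defines a continuous function on all light vectors with $n\neq0$. Where $g=0$, all $d_i$ vanish along the orbit, and (7) is linear. There, with $e^{2\eta}=a/b$,
$$
y_+=\frac a2,\qquad y_-=\frac b2,\qquad \Sigma=\frac1{2ab}\sum_{j\in\mathbb Z}\frac{(-1)^j}{\cosh^2(\eta+j\rho)}.\tag{14}
$$

### 4.4 The profile of the cone

We use the coordinates $(t,y,n)$. Each nonzero pair $(y,n)$ belongs to exactly one light vector. Write those with $y=1$ as $(1+\phi(n),1,n)$. Then $\phi$ is locally $C^{1,1}$, with $\phi(0)=0$ and $\nabla\phi(0)=0$. On light vectors with $y>0$,
$$
g=y^2\bigl(2\phi(n/y)+\phi(n/y)^2\bigr)-|n|^2 .
$$
For $y=1$ and small $n$, the map $G$ changes $y$ to $\lambda^{-1}+O(|n|^2)$ and changes $g$ by $O(|n|^4)$. Hence
$$
\lambda^{-2}\phi(\lambda n)=\phi(n)+O(|n|^4).
$$
It follows that $\lambda^{-2k}\phi(\lambda^kn)$ converges locally uniformly to a function $\Phi$. The gradients converge too, since they are uniformly Lipschitz. We have
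$$
\Phi(\lambda n)=\lambda^2\Phi(n),\qquad \phi(n)=\Phi(n)+O(|n|^4).\tag{15}
$$
We call $\psi=2\Phi-|n|^2$ the **profile**. It satisfies $|\psi(n)|\le K|n|^2$, and passing to the limit along an orbit gives
$$
g_+=y_+^2\,\psi(n/y_+),\qquad g_-=-y_-^2\,\psi(-n/y_-).\tag{16}
$$

## 5. Three observers

Let $u_3$ be a third Michelson observer.

### 5.1 Collinear velocities

Suppose that $u_3$ lies in the plane of $u_1,u_2$. The numbers $1$, $X=e^{2r_2}$ and $Y=e^{2r_3}$ are distinct. Fix $n\ne0$, and apply $W=(T_3T_2T_1)^2$ to a light vector with this $n$ and large $a$.

By (6) and (7), the large coordinate is alternately $b$ and $a$. Up to $O(1/a)$, its values after the six echoes are
$$
a,\quad aX,\quad aX/Y,\quad aX/Y,\quad a/Y,\quad a .
$$
Up to $O(a^{-4})$, the six values of $\Delta_i$ are $2/a^2$ times
$$
1,\quad 1/X,\quad Y/X^2,\quad Y^2/X^2,\quad Y^2/X,\quad Y.
$$
By (11), $W$ preserves the sign of $g$ and changes $1/g$ by the alternating sum of these values. Thus
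$$
a(W^{\pm1}x)=a+O(1/a),\qquad \frac1{g(W^{\pm1}x)}-\frac1{g(x)}=\pm\frac{\beta}{a^2}+O(a^{-4}),\tag{17}
$$
where
$$
\beta=\frac{2(1-Y)(X-1)(X-Y)}{X^2}\neq0 .
$$

Let $\mu$ be the upper limit of $|g|$ as $a\to\infty$ with $n$ fixed. It is finite. Suppose $\mu>0$, and take light vectors with $a\to\infty$ and $|g|\to\mu$. To each of them apply $\lfloor\varepsilon a^2\rfloor$ times whichever of $W^{\pm1}$ decreases $1/|g|$.

For a small fixed $\varepsilon$, (17) keeps the large coordinate in $[a/2,2a]$. For large $a$, it also shows that $1/|g|$ decreases by at least $\varepsilon|\beta|/5$. This contradicts the definition of $\mu$. Hence $g_+\equiv0$, and $C$ is Lorentzian.

### 5.2 Echoes close to the identity

In §§5.2–5.5 the three velocities are not collinear, and $\rho_j:=\rho(u_1,u_j)\le10^{-3}$ for $j=2,3$.

We describe rays near $p$ in the chart $y=1$ by $\zeta=(t-1,n)$. We complexify the chart and use the norm $|\zeta|=\max(|t-1|,|n|)$, with $|n|$ the Hermitian norm. We claim that *$T_jT_1$ and $T_1T_j$ induce holomorphic maps on the ball $|\zeta|<1/2$ which move points by less than $1/32$.*

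Put $v=(y,n)$, so that $s_1^2=v\cdot v$. Section 4, applied to the pair $u_1,u_j$, supplies coordinates $t^*=t+\omega\cdot v$ and $y^*=\mathbf e\cdot v$, with $|\mathbf e|=1$, such that
$$
\begin{aligned}
u_j&=(\cosh\rho_j-\omega\cdot\mathbf e\,\sinh\rho_j,\ \mathbf e\sinh\rho_j),\\
s_j^2-s_1^2&=(t^{*2}+y^{*2})\sinh^2\rho_j-2t^*y^*\sinh\rho_j\cosh\rho_j .
\end{aligned}\tag{18}
$$

First we bound $\omega$. Let $\mathbf e_1$ be the unit vector of the $y$-axis. Since $t\ge|y|$ and $t^*\ge|y^*|$ on $\overline C$, we have $f_1(0,v)\ge k\cdot v$ for the four vectors $k=\pm\mathbf e_1,\ -\omega\pm\mathbf e$. For any two of them,
$$
(k-k')\cdot v\le f_1(0,v)+f_1(0,-v)=2|v|.
$$
Hence $|\omega\pm\mathbf e\pm\mathbf e_1|\le2$. Summing the four squares gives $4|\omega|^2+8\le16$, so $|\omega|\le\sqrt2$.

Now consider complex vectors with $v=\pm(1,n)$, $|n|\le1/2$ and $|t|\le1.8$. With the principal square root, $|s_1-1|\le0.134$. Also $|v|\le1.12$ and $|t^*|\le3.39$. Then (18) gives $|s_j^2-s_1^2|\le7.7\rho_j$, whence
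$$
\operatorname{Re}s_j\ge0.86,\qquad |s_j|\le1.13,\qquad |s_j-s_1|\le4.5\rho_j .
$$
So $T_jx-T_1x=2s_ju_j-2s_1u_1$ has $t$-component at most $12.3\rho_j$ and $v$-component at most $2.3\rho_j$.

If $|\zeta|<1/2$, these bounds apply at both $x$ and $T_1x$. They therefore bound $T_jT_1x-x$ directly. In $T_1T_jx-x$ there is one further term, twice the change of $s_1$ caused by the change of $v$, and it is at most $6\rho_j$. After division by the new $y$-coordinate, the displacement of $\zeta$ is at most
$$
\frac{(18.3+1.5\cdot2.3)\rho_j}{1-2.3\rho_j}<22\rho_j<\frac1{32}.
$$
This proves the claim. Since $G$ fixes $\zeta=0$, the Schwarz lemma also gives $|G^{\pm1}\zeta-\zeta|\le|\zeta|/16$.

### 5.3 A sequence of light rays

Put
$$
h_0=T_3T_1,\qquad h_{k+1}=h_kGh_k^{-1},\qquad R_k=2^{-k-1}.
$$
We show by induction that $h_k^{\pm1}$ induce holomorphic maps on $|\zeta|<R_k$, with
$$
|h_k^{\pm1}\zeta-\zeta|\le R_k/8,\qquad 0<|h_k^{\pm1}(0)|\le10^{-k}.\tag{19}
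$$
For $k=0$ this follows from §5.2 and §3.3, since $p$ is not in the plane of $u_1,u_3$.

Suppose (19) holds for $k$, let $|\zeta|<R_k/2$, and put $\zeta'=h_k^{-1}\zeta$. Then $|\zeta'|<5R_k/8$. Moreover $h_k\zeta'=\zeta$, by continuation from real points. Both $\zeta'$ and $G^{\pm1}\zeta'$ lie in the ball of radius $2R_k/3$. On that ball, Cauchy's estimate bounds the derivative of $h_k-\mathrm{id}$ by $3/8$. Therefore
$$
|h_{k+1}^{\pm1}\zeta-\zeta|=|h_k(G^{\pm1}\zeta')-h_k(\zeta')|\le\frac{11}8\cdot\frac{|\zeta'|}{16}\le\frac{|\zeta'|}{10}.
$$
This gives both upper bounds for $k+1$.

If $h_{k+1}$ fixed the ray $p$, then $G$ would fix the ray $h_k^{-1}p$, which would have to be $p$ or $q$. It is not $p$ by induction, and it is not $q$ because it lies in the chart. This completes the induction.

As $h_k$ preserves light rays, $h_k(0)=(\phi(n_k),n_k)$, where $n_k\neq0$ and $|n_k|/R_k^2\to0$.

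### 5.4 A symmetry of the profile

The approximate homogeneity of $\phi$ at $0$ is carried by $h_k$ to $n_k$. To see this, write $h_k=(h^0,h^1)$ and put
$$
\phi_k(m)=\phi(n_k+m)-\phi(n_k)-\nabla\phi(n_k)\cdot m,
$$
$$
F=h^0-\phi(n_k)-\nabla\phi(n_k)\cdot(h^1-n_k).
$$
Invariance of the light cone says that
$$
\phi_k\bigl(h^1(\phi(n),n)-n_k\bigr)=F(\phi(n),n).
$$

On the ball of radius $R_k/2$, Cauchy's estimates bound the derivatives of $h_k$ of order $l=1,2,3$ by $KR_k^{1-l}$. They also show that $L=\partial_nh^1(0)$ is within $1/4$ of the identity. All constants here are independent of $k$.

For $|n|\le R_k/K$, the left side above equals $\phi_k(Ln)+O(|n|^3/R_k)$, because $\nabla\phi_k(m)=O(|m|)$. In particular it is $O(|n|^2)$, so $F(0)=0$ and $\partial_nF(0)=0$. Taylor's formula and (15) now give
$$
\phi_k(Ln)=\beta_k\Phi(n)+Q_k(n)+O(|n|^3/R_k^2),
$$
with bounded numbers $\beta_k$ and quadratic forms $Q_k$. The first two terms on the right are multiplied by $\lambda^2$ when $n$ is multiplied by $\lambda$. Hence
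$$
\phi_k(\lambda m)-\lambda^2\phi_k(m)=O(|m|^3/R_k^2)\qquad(|m|\le R_k/K).\tag{20}
$$

Choose integers $j_k$ with $\lambda<\lambda^{-j_k}|n_k|\le1$. Along a subsequence, $\lambda^{-j_k}n_k\to\nu\ne0$. In (20) replace $m$ by $\lambda^{j_k}m$ and divide by $\lambda^{2j_k}$. The error tends to zero because $|n_k|/R_k^2\to0$. In the limit, the function
$$
m\mapsto\Phi(\nu+m)-\Phi(\nu)-\nabla\Phi(\nu)\cdot m
$$
has the same homogeneity (15) as $\Phi$.

So the distributional Hessian of $\Phi$ is invariant under the dilations of ratio $\lambda$ about both $0$ and $\nu$. It is then invariant under translation by $(1-\lambda)\nu$, and hence by $\lambda^j(1-\lambda)\nu$ for every $j$. Thus its derivative along $\nu$ vanishes, and $\partial_\nu\Phi$ is affine. Since $\nabla\Phi(0)=0$, this function is linear.

Normalize $\nu$ to unit length and write $n=\xi\nu+z$ with $z\perp\nu$. We have obtained
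$$
\psi(\xi\nu+z)=\alpha\xi^2+\xi\,\ell(z)+\psi(z),\tag{21}
$$
with a number $\alpha$ and a linear form $\ell$.

### 5.5 Vanishing of the profile

By (12), $g_+$ and $g_-$ have the same sign or vanish together. For $n=\nu$, (16) gives $g_\pm=\pm\alpha$, so $\alpha=0$. For $n=\nu+\varepsilon z$ it then gives $g_\pm=\pm\varepsilon\ell(z)+O(\varepsilon^2)$, so $\ell=0$.

Thus $\psi(n)=\psi(z)$, and all light vectors with $z=0$ have $g=0$. Consequently, for any $a,b>0$, the vector $x^0$ with coordinates $a$, $b$ and $n=\sqrt{ab}\,\nu$ is a light vector.

Fix $z\perp\nu$. Let $x^\varepsilon$ be the light vector with the same $y$ as $x^0$ and with $n=\sqrt{ab}\,\nu+\varepsilon z$. Let $\varepsilon=\lambda^j\to0$. By (14)–(16),
$$
\frac{g_+(x^\varepsilon)}{\varepsilon^2}\to\frac{a^2}4\,\psi\Bigl(\frac{2z}a\Bigr),\qquad
\frac{g_-(x^\varepsilon)}{\varepsilon^2}\to-\frac{b^2}4\,\psi\Bigl(-\frac{2z}b\Bigr).
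$$
The two limits are equal, because $\pi_\pm(x^\varepsilon)\to1$. Since $a$ and $b$ are independent, both expressions are constant, and they equal $\psi(z)$. By (16), therefore, $g_+=g_-=\psi(z)$ for every light vector with $n=\xi\nu+z\neq0$.

Suppose that $\psi(z)\neq0$ for some $z$. Then $g_\pm(x^\varepsilon)=\varepsilon^2\psi(z)\ne0$, and (13) gives $\Sigma(x^\varepsilon)=0$. By continuity $\Sigma(x^0)=0$ for all $a,b>0$. By (14),
$$
\sum_{j\in\mathbb Z}\frac{(-1)^j}{\cosh^2(\eta+j\rho)}=0\qquad\text{for all real }\eta .
$$
But the sum is meromorphic in $\eta$ and has a pole at $i\pi/2$, to which only the term $j=0$ contributes. This is a contradiction. Hence $\psi\equiv0$, so $g_+\equiv0$ and $C$ is Lorentzian.

### 5.6 The rigidity theorem

Sections 5.1–5.5 establish the following result.

**Theorem 1.** *Let $P$ be bounded, open and convex, and let $u_1,u_2,u_3\in P$ be distinct Michelson observers. Suppose that either*

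- *the three velocities are collinear, or*
- *$\rho(u_1,u_2)\le10^{-3}$ and $\rho(u_1,u_3)\le10^{-3}$.*

*Then $P$ is an ellipsoid, so the light cone is Lorentzian.*

The proof never uses the dimension of $N$. It therefore applies to Hilbert geometries of every dimension $d\ge2$. In a non-ellipsoidal one, the Riemannian points form a discrete set with at most two points on any line.

The orbital velocities of the Earth differ by about $2\cdot10^{-4}c$ at most, so one laboratory at three dates meets the second condition. The theorem concerns exact null results; we give no estimate for approximate ones.

## 6. Models with a non-Lorentzian light cone

### 6.1 Separated observers

We start from the cone of $g=t^2-|v|^2$ on $\mathbb R\times\mathbb R^3$, with $\tau=t$ and $u_0=(1,0)$. We write $g(\cdot,\cdot)$ for the bilinear form. Take finitely many velocities $v_i$, at least two, with $0<|v_i|<1$. Assume that the sets
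$$
H_i=\{x\in\overline C\setminus\{0\}\mid v\cdot v_i\ge t|v_i|^2\}
$$
are pairwise disjoint. Let $u_i$ be the unit vector along $(1,v_i)$, and let $s_i,T_i$ be its functions for this cone.

On $\partial C$, the map $T_i$ agrees with the Lorentz transformation $\sigma_ix=2g(u_i,x)u_i-x$. The set $H_i$ contains $u_i$, and it is defined by $t(\sigma_ix)\le t(x)$. Thus $\sigma_i$ maps the rest of $\overline C\setminus\{0\}$ into $H_i$. By compactness there is a $\Lambda>1$ such that $t(\sigma_ix)\ge\Lambda t(x)$ for $x=u_0$ and for $x\in H_j$, $j\neq i$.

Choose a closed disc $D$ on the sphere $t=|v|=1$ which misses all the $H_i$. For a word $w=(i_1,\dots,i_m)$ with distinct neighbouring letters, put
$$
\sigma_w=\sigma_{i_m}\cdots\sigma_{i_1},\qquad T_w=T_{i_m}\cdots T_{i_1}.
$$
For nonempty $w$ we have $\sigma_wD\subset H_{i_m}$. Hence the sets of rays $\sigma_wD$, including $D$ itself, are pairwise disjoint.

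### 6.2 A uniform estimate

We claim that *the maps $\Psi_w=\sigma_w^{-1}T_w$ are holomorphic and uniformly bounded on one complex neighbourhood of $D$.*

Put $U_j=\sigma_{i_1}\cdots\sigma_{i_{j-1}}u_{i_j}$ and $Z_j=U_j/t(U_j)$. Then $\Psi_w$ is obtained by applying $S(\cdot,Z_1),\dots,S(\cdot,Z_m)$ in turn, where
$$
S(x,Z)=x-\frac{2g(x)\,Z}{g(Z,x)+\sqrt{g(Z,x)^2-g(Z)g(x)}}.\tag{22}
$$
In the rest frame of $Z$ this map is $(t,v)\mapsto(2|v|-t,v)$, so it is an involution.

We have $U_j\in H_{i_1}$ and $t(U_j)\ge\Lambda^{j-1}$. Also $g(U_j,U_{j+1})=g(u_{i_j},u_{i_{j+1}})$ is bounded. Therefore
$$
|Z_{j+1}-Z_j|^2\le2g(Z_j,Z_{j+1})\le K\Lambda^{-2j}.
$$
Since $D$ misses the $H_i$, the product $g(Z_j,x)$ is uniformly bounded away from zero near $D$. On a fixed complex neighbourhood of $D$, (22) and the involution property then give
$$
|S(x,Z_j)-x|\le K|g(x)|,\qquad |S(S(x,Z_j),Z_{j+1})-x|\le K\Lambda^{-j}|g(x)|.
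$$

Group the factors of $\Psi_w$ in pairs. Each pair multiplies $|g|$ by at most $1+K\Lambda^{-j}$. So on a smaller neighbourhood, independent of $w$, all the compositions are defined and $|\Psi_wx-x|\le K|g(x)|$. This proves the claim.

### 6.3 The deformed cone

Take a nonzero smooth function $\chi$ supported in the interior of $D$, and put $\Gamma(x)=x+\varepsilon\chi(x)u_0$ for $x\in D$. By §6.2 and Cauchy's estimates, $\Psi_w\circ\Gamma$ differs from the inclusion of $D$ by $O(\varepsilon)$ in the $C^2$ norm, uniformly in $w$. It equals the inclusion near $\partial D$. For small $\varepsilon$, its central projection to $t=1$ therefore has positive Gaussian curvature.

For real $x$ near $D$,
$$
t(\sigma_wx)=g(\sigma_w^{-1}u_0,x)\ge\Lambda^m/K.
$$
Positive curvature is projectively invariant, so the projection of $T_w\Gamma(D)$ has positive curvature too. Let $Z$ and $Z'$ be the projections of $T_w\Gamma(x)$ and $\sigma_wx$. Then
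$$
|Z-Z'|^2=2g(Z,Z')-g(Z)=O(\varepsilon\Lambda^{-2m}).
$$

On the unit sphere, replace $\sigma_wD$ by the projection of $T_w\Gamma(D)$ for all words up to a given length. Hadamard's theorem [15] states that a closed connected immersed surface of positive curvature in $\mathbb R^3$ is embedded and bounds a convex body. It applies to each of these surfaces. By the last estimate they converge uniformly, as the length increases, to the boundary of a convex domain $P'$ which is $O(\sqrt\varepsilon)$-close to the ball. For small $\varepsilon$ this domain contains all the $v_i$.

The light cone of $P'$ consists of the rays through the sets $T_w\Gamma(D)$ and the old light rays outside all the $\sigma_wD$. Each $T_i$ permutes the former sets and preserves the latter. So for every new light vector $x$, the vector $2s_i(x)u_i-x$ is again a light vector. By (1), $s_i$ is also the round trip seminorm of $u_i$ for $P'$.

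The boundary of $P'$ contains an open part of the sphere but is not the sphere. Hence $P'$ is not an ellipsoid.

Finally, the two old light rays in the plane of $u_i,u_j$ are fixed by $\sigma_j\sigma_i$. By disjointness they lie in no $\sigma_wD$, so they remain light rays. The mutual rapidities are therefore unchanged.

### 6.4 Sharpness of the number three

We have proved the following.

**Theorem 2.** *If the sets $H_i$ are pairwise disjoint, there are non-ellipsoidal convex domains $P'$, arbitrarily close to the ball, in which the observers $u_i$ have exactly the Minkowskian round trip times and mutual rapidities.*

To obtain a model as in §2, give $\kappa$ and $A$ their Lorentzian values at the $u_i$, and extend them continuously so that they diverge at $\partial P'$.

- Any two observers can be brought to $v_2=-v_1$ by a Lorentz transformation, and then the hypothesis holds. So two observers never suffice. This extends Falconer's planar phenomenon [7] to space.
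- The hypothesis holds for any finite set of distinct directions, if the speeds are close enough to $1$. So no finite number suffices without a condition on the velocities.
- It holds for three velocities at $120^\circ$ with a common speed greater than $1/2$. So the bound $10^{-3}$ in Theorem 1 cannot be raised above $\operatorname{arcosh}(3/2)\approx0.96$. We have not determined the best bound.

## 7. The Lorentz aether model

### 7.1 Aether and contraction

Theorem 1 depends only on the cone, so it holds whether or not superluminal signals exist. Absolute time enters now. Under the hypotheses of the theorem, the ellipsoid $P$ has a centre $u_o$, the **aether**, and
$$
P=u_o+\{v\in\mathbf E\mid |v|_o<1\}
$$
for a Euclidean norm $|\cdot|_o$.

For $u=u_o+v$ put $\gamma_u=(1-|v|_o^2)^{-1/2}$. Let $L_u$ stretch $\mathbf E$ by the factor $\gamma_u$ along $v$ and fix the orthogonal complement of $v$. With $g(x)=\tau(x)^2-|x-\tau(x)u_o|_o^2$, formula (10) gives $s_u(x)=\gamma_u|L_ux|_o$ on $\mathbf E$. Comparing with (2), every observer with a null Michelson–Morley result has
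$$
A_u=\frac{c_u\gamma_u}{\kappa_u}\,O_uL_u,\tag{23}
$$
where $O_u$ is an isometry from $|\cdot|_o$ to $\|\cdot\|$. This is the Lorentz contraction, up to an overall scale.

### 7.2 Clocks and the full model

The scale is fixed by an argument like Robertson's [2]. One tick of the clock of $u$ has $g$-length $\theta_u=\kappa_u/\gamma_u$. For receding observers, the one-way Doppler factor from $u$ to $u'$ is therefore $e^{\rho(u,u')}\theta_u/\theta_{u'}$. The factors in the two directions agree exactly when $\theta_u=\theta_{u'}$.

If this holds for all pairs, a change in the unit of absolute time makes $\kappa_u=\gamma_u$. If also $c_u=c$ for all $u$, then (23) gives $\|A_ux\|=c|L_ux|_o$. Taking $c|\cdot|_o$ as the Euclidean norm, we obtain equations (13)–(15) of [1], apart from isometries which change no measured length. We conclude:

**Theorem 3.** *Suppose that a model of §2 has three observers with null Michelson–Morley results, placed as in Theorem 1. Then it has an aether and a Lorentzian light cone, and every observer with a null result obeys (23). If all observers obtain a null result with the same two-way speed, and their Doppler factors are reciprocal, then the model is the Lorentz aether model, up to units and the choice of spatial axes.*

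The relativistic structure of [1, §6], including its description of superluminal signals, thus follows from convexity and these measurements. No frame with isotropic one-way propagation has to be postulated.

## 8. References

[1] T. Matolcsi and W. A. Rodrigues Jr., "Spacetime model with superluminal phenomena," arXiv:gr-qc/9606026 (1996).

[2] H. P. Robertson, *Rev. Mod. Phys.* **21**, 378 (1949).

[3] R. Mansouri and R. U. Sexl, *Gen. Rel. Grav.* **8**, 497 (1977).

[4] C. Lämmerzahl, D. Lorek and H. Dittus, "Confronting Finsler space-time with experiment," arXiv:0811.0282 (2008).

[5] E. Minguzzi and A. Macdonald, *Found. Phys. Lett.* **16**, 593 (2003).

[6] M. Troyanov, "Funk and Hilbert geometries from the Finslerian viewpoint," arXiv:1311.2508 (2013).

[7] K. J. Falconer, "On the equireciprocal point problem," *Geom. Dedicata* **14**, 113 (1983).

[8] V. Klee, *Amer. Math. Monthly* **76**, 54 (1969); correction, **78**, 114 (1971).

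[9] Á. Kurusa, "Hilbert geometries with Riemannian points," *Ann. Mat. Pura Appl.* **199**, 809 (2020).

[10] T. Jørgensen, *Amer. J. Math.* **98**, 739 (1976).

[11] I. Nakai, *Ann. Inst. Fourier* **44**, 569 (1994).

[12] É. Ghys, *Bol. Soc. Brasil. Mat.* **24**, 137 (1993).

[13] J. C. Rebelo, *Ann. Sci. École Norm. Sup.* **32**, 433 (1999).

[14] M. Rychlik, *Invent. Math.* **129**, 141 (1997).

[15] J. Hadamard, *J. Math. Pures Appl.* (5) **3**, 331 (1897).
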